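\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\pa}{\mathsf a}
\newcommand{\pb}{\mathsf b}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\Ceff}{C_{\mathrm{eff}}}

\begin{document}
\title[The giant vacant component is local]{Traces left by random walks on large graphs: the giant vacant component is local}
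\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
We study what remains of a large finite graph when the vertices, or the edges, used by a stationary reversible random walk are removed. We suppose that the graphs converge locally, that their relaxation time is sublinear and that the walk makes no late returns before it has relaxed. We show that for times up to a fixed multiple of the volume, apart from at most countably many multiples, there is a unique giant component, and that its relative size is the percolation probability of the interlacement vacant set on the local limit. No expansion, symmetry or lattice structure is needed, and when edges are removed the degrees may be unbounded. The range of times is optimal up to an absolute constant. We also prove a bound, valid for every finite reversible chain, on the probability that the trace separates two given states.}
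\end{quote}

\medskip
{\footnotesize\noindent\emph{MSc Classification:} Primary 05C81; Secondary 60K35, 05C82, 60J27.}

\tableofcontents

\section{Introduction}

A random walk that runs on a large graph for a time proportional to the volume uses a positive fraction of the graph. Near a typical vertex its trace looks like a random interlacement \cite{Szn10,Tei09} on the local limit. Vacant set percolation asks whether this local picture also governs the global one. Does the unused part of the graph have a single giant component, whose relative size is the probability that the root lies in an infinite vacant cluster of the interlacement?

The question has been studied for particular graphs. On the torus, Benjamini and Sznitman \cite{BS08} found a giant component at small times in high dimensions, and Teixeira and Windisch \cite{TW11} proved its uniqueness and identified its density at small times for $d\ge5$. Small times for $d\ge3$ are treated in \cite{DRS14} and the whole supercritical phase in \cite{DGRST23}, see also \cite{GRS25}. Random regular graphs and regular expanders of large girth are treated in \cite{CTW11,CF13,CF16}, the Erd\H os--R\'enyi giant in \cite{Was15} and the configuration model in \cite{CH22}. These proofs use Euclidean renormalisation, a local tree structure or the randomness of the graph.

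Dereich \cite{Der24} proved a local limit theorem for the traces on general weighted graphs. Following the approach of \cite{Hof21}, he showed that the giant vacant component has the predicted size if and only if two random vertices with large vacant components are connected with high probability \cite[Theorem 4.2]{Der24}. This criterion is global, and it is not verified there for any model.

In this article, we show that the criterion holds automatically during an initial period of linear length, at every time at which the percolation probability of the limit is continuous. The period depends on the graphs only through a bound on the weights, and it cannot be enlarged by more than a constant factor.

There is no such theorem for Bernoulli percolation. If two expanders on $n$ vertices are joined by $\sqrt n$ disjoint paths of length $n^{1/10}$, then the relaxation time is $o(n)$, but percolation with any fixed parameter $p<1$ cuts all the paths. Accordingly, the general results on uniqueness and locality of the Bernoulli giant in \cite{ABS04,ABS23} assume expansion. A random walk behaves differently because it rarely cuts a bottleneck of large conductance, whatever the shape of the bottleneck.

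\subsection{The setup}

A \emph{graph} $G=(V,E,\beta)$ is connected and locally finite and has edge-weights $\beta_e>0$. It may have multiple edges but has no loops. The vertex-weights are $\alpha_x=\sum_{e\ni x}\beta_e$. Under $P^x$ the \emph{random walk} $(X_t)_{t\ge0}$ starts in $x$, jumps at rate one and picks edges proportionally to $\beta$. We write $B(x,r)$ for balls in the graph distance and
$$\cE(f)=\sum_{e=xy}\beta_e\,(f(x)-f(y))^2 .$$
If $G$ is finite, the invariant distribution is $\pi=\alpha/\alpha(V)$. The \emph{relaxation time} $\trel\ge\frac12$ is the smallest constant with $\alpha(V)\var_\pi(f)\le\trel\,\cE(f)$ for all $f$.

We treat two models at once. In the \emph{site model} the \emph{elements} of $G$ are its vertices, and in the \emph{bond model} they are its edges. The walk \emph{uses} an element when it visits, respectively traverses, it. We write $T_A$ for the first time at which it uses an element of the set $A$. Throughout, $\Lambda$ is an upper bound for the weights of the elements:
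$$
\alpha_x\le\Lambda\ \text{ for all $x$ (site model)},\qquad \beta_e\le \Lambda\ \text{ for all $e$ (bond model)}.
$$
For simple random walk one can take $\Lambda$ to be the maximal degree in the site model, and $\Lambda=1$ in the bond model.

\subsection{The vacant graph}

For finite $G$ we start the walk in $\pi$. The \emph{vacant graph} $G(t)$ is obtained by removing all elements used up to time $t$.

For transient $G$ let $\nu$ be the interlacement measure \cite{Szn10,Tei09}. It is a measure on doubly infinite transient paths modulo time shift, called \emph{trajectories}, and it is invariant under time reversal. The trajectories that visit a finite vertex set $K$ have mass
$$\capa(K)=\sum_{x\in K}\ \sum_{e=xy}\beta_e\,P^y(X\text{ never visits }K).$$
After their first entrance into $K$ they move as the jump chain of the walk, independently of their past given the entrance point. For a finite set $A$ of elements, $\capa(A)$ denotes the mass of the trajectories that use an element of $A$.

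The \emph{interlacement} is the Poisson process of labelled trajectories with intensity $\nu\otimes\mathrm{Leb}|_{[0,\infty)}$. Removing all elements used by trajectories with label at most $u$ gives the vacant graph $\cV^u$. Thus $\P(A\subset\cV^u)=e^{-u\capa(A)}$. For a random transient rooted graph $G^o$ we set
$$\theta(u)=\P(o\text{ lies in an infinite component of }\cV^u).$$

\subsection{The main result}

Let $G_n$ be finite graphs, random or deterministic, with independent uniform roots $o_n,o_n'$. We make the following assumptions for some deterministic sequence $(\tau_n)$.
\begin{itemize}
\item[(A1)] \emph{Local convergence.} There is a random rooted graph $G^o$ with $\E[\alpha_o]<\infty$ with the following property. For every $R$ one can couple $(G_n,o_n,o_n')$ with two independent copies of $G^o$ so that, with high probability, the $R$-balls around $o_n$ and $o_n'$ are disjoint and isomorphic, with their weights, to those in the two copies.
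\item[(A2)] \emph{Relaxation.} $\trel(G_n)/\tau_n\to0$ and $\tau_n/\#V_n\to0$, in probability.
\item[(A3)] \emph{No late returns.} $\displaystyle\lim_{R\to\infty}\limsup_{n\to\infty}\E\bigl[P^{o_n}(X_t=o_n\text{ for some }t\in[R,\tau_n])\bigr]=0$.
\end{itemize}
These assumptions imply that $G$ is almost surely transient. We write $\cV_n^u=G_n(u\,\alpha_n(V_n))$ and denote the vertex sets of its two largest components by $\cC_n^{\max}(u)$ and $\cC_n^{\mathrm{sec}}(u)$.

\begin{theorem}[Locality of the giant vacant component]\label{thm:main}
Consider the site or the bond model. Suppose that (A1)--(A3) hold and that all elements of the graphs $G_n$ have weight at most $\Lambda$. Let $0<u<10^{-6}/\Lambda$. Then $\theta(u)>0$ and, if $\theta$ is continuous at $u$,
$$
\frac{\#\cC_n^{\max}(u)}{\#V_n}\to\theta(u)\quad\text{ and }\quad \frac{\#\cC_n^{\mathrm{sec}}(u)}{\#V_n}\to0,\quad\text{ in probability.}
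$$
\end{theorem}

\begin{remark}
(a) Since $\theta$ is monotone, at most countably many $u$ are excluded. We do not prove that $\theta$ is continuous.

(b) The range of $u$ is optimal up to the constant. In the appendix we give graphs satisfying all assumptions for which the conclusion fails at every $u\ge C/\Lambda$ with $\theta(u)>0$.

(c) For rate-one walks with $\alpha_n(V_n)=O(\#V_n)$ and a transient limit, the assumptions of \cite[Theorem 4.2]{Der24} imply (A1)--(A3). Indeed, mixing by time $\tau_n$ gives $\trel=o(\tau_n)$, and exploration convergence couples the walks on $G_n$ and $G$ up to time $\tau_n$. Theorem \ref{thm:main} therefore establishes both of the equivalent statements of that theorem in the range above. Our proof does not use exploration convergence.
\end{remark}

\begin{example}
For deterministic graphs, (A3) follows from (A2) if $\E[P^{o_n}(X_t=o_n)]\le g(t)+C/\#V_n$ with $g$ integrable. Suppose that the graphs have unit weights and bounded degrees, and that for some $d>2$ every set $S$ with $\pi(S)\le\frac12$ has at least $c(\#S)^{1-1/d}$ boundary edges. Then this bound holds with $g(t)=C(1+t)^{-d/2}$, see \cite{MP05}, and $\trel=O((\#V_n)^{2/d})$ by Cheeger's inequality. So the theorem applies to every locally convergent sequence of such graphs whose sizes tend to infinity.
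\end{example}

Our second result needs no limit and no assumption on the graph.

\begin{theorem}[What a trace cuts off]\label{thm:cut}
There is an absolute constant $C$ such that in both models, for every finite graph, all $x,y\in V$ and all $t\ge0$,
$$
P^\pi\bigl(x\text{ and }y\text{ do not lie in a common component of }G(t)\bigr)\le C\,\frac{\Lambda\,(t+\trel)}{\alpha(V)}.
$$
\end{theorem}

Summing over $x$ and $y$ shows that for simple random walk the expected number of vertices outside the largest vacant component is at most $C(t+\trel)$. This holds on every graph in the bond model and on every regular graph in the site model.

The proof of Theorem \ref{thm:main} has two parts. In Sections \ref{sec:gff} and \ref{sec:markov} we show that separating two vacant sets has a cost that is exponential in their capacity. At small times this cost exceeds that of keeping the sets vacant, so a given set of large capacity, if vacant, is very likely to belong to the giant component. In Sections \ref{sec:int} and \ref{sec:proof} we extend this to all large vacant components by working in the limit graph. The vacant set has no finite energy property, and as a substitute we exchange the futures of trajectories that meet. Throughout, we put
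$$\gamma=\frac1{25600\,\Lambda}.$$

\section{Free field estimates}\label{sec:gff}

In this section $\cN$ is a finite graph with two distinguished vertices $\pa$ and $\pb$, and $\Ceff$ is the effective conductance between them. The \emph{excursion measure} is
$$\mu=\sum_{\substack{e=zy\\ z\in\{\pa,\pb\},\ y\notin\{\pa,\pb\}}}\beta_e\,P^y\bigl(X\text{ killed on hitting }\{\pa,\pb\}\in\cdot\,\bigr).$$
An excursion \emph{separates} if it uses an element of every path from $\pa$ to $\pb$.

\begin{proposition}\label{prop:exc}
Suppose that all elements other than $\pa,\pb$ have weight at most $\Lambda$ and that $\gamma\Ceff\ge1$. Then
$$\mu(\text{the excursion separates})\le\tfrac4\gamma\,e^{-\gamma\Ceff}.$$
\end{proposition}

We derive this from a statement on the Gaussian free field $\varphi$ that vanishes at $\pa$ and $\pb$. Its density is proportional to $e^{-\cE(\varphi)/2}$.

\begin{proposition}\label{prop:gff}
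Let $F$ be a set of vertices other than $\pa,\pb$ with $\alpha_y\le1$ for all $y\in F$. With probability at least $1-e^{-\Ceff/6400}$ there is a path from $\pa$ to $\pb$ such that $\varphi_y>\frac1{80}$ for all its vertices $y\in F$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:exc}]
We use the following result of Lupu \cite[Theorem 3]{Lup16}, in the form of \cite[Theorem 3.1]{Zha18} applied with $\pa$ and $\pb$ identified. A Poisson process of excursions with intensity $u\mu$ can be coupled with $\varphi$ so that it visits no vertex with $\varphi_y>\sqrt{2u}$.

In the site model let $F$ consist of all vertices other than $\pa,\pb$. In the bond model replace every edge $e$ by two edges of weight $2\beta_e$ in series, and let $F$ be the set of midpoints. This changes neither $\Ceff$ nor the intensity of the sequences of traversed original edges, and an edge can only be traversed if its midpoint is visited. In both cases $\alpha_y\le4\Lambda$ on $F$.

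Now divide all weights by $4\Lambda$, which divides $\mu$ and $\Ceff$ by $4\Lambda$. Apply the coupling with $\sqrt{2u}=\frac1{80}$ and Proposition \ref{prop:gff}. In the original normalisation we find that a Poisson process with intensity $\frac\gamma2\mu$ contains a separating excursion with probability at most $e^{-\gamma\Ceff}$. The claim follows since $-\log(1-x)\le2x$ for $0\le x\le1/e$.
\end{proof}

For Proposition \ref{prop:gff} we explore a cluster and average the field over its boundary with respect to harmonic measure. This idea goes back to \cite{BLM87} and, on metric graphs, to \cite{LW18,DW20}. By itself it only reaches the level $0$. Positive levels were reached on $\mathbb Z^d$ in \cite{DPR18} by renormalisation. We obtain a gain that is uniform over all graphs from a local modification in the spirit of \cite{AG91}. The gain may be compared with the height gap of \cite{SS09}.

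We view every edge $e$ as a segment of length $1/\beta_e$ and extend free fields to the segments by independent Brownian bridges. We use the strong Markov property of this field \cite{Lup16,LW18}. Suppose that $K$ is a random compact connected set such that, for every open $O$, the event $\{K\subset O\}$ is determined by the field in $O$. Then, given the $\sigma$-field $\cF_K$ generated by $K$ and the field on it, the field outside $K$ is a free field with the revealed boundary values.

The first lemma says that the cluster of a vertex with a small value does not screen that vertex from $\pb$.

\begin{lemma}\label{le:screen}
Consider a finite metric graph with a set $\partial$ of boundary vertices that meets every component. Let $y,\pb\in\partial$ be distinct with $\alpha_y\le1$. Let $\chi$ be the free field with value $s\in(0,\frac12]$ at $y$ and given values in $[0,b]$ on $\partial\setminus\{y\}$. Let $Q$ be the closure of the component of $y$ in $\{\chi>0\}$ and let $N=\{Q\cap\partial=\{y\}\}$.

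Hold $\pb$ at potential one. Let $m$ be the current into $y$ when $\partial\setminus\{\pb\}$ is grounded. On $N$, ground $Q$ in addition, and let $J(Q)$ be the current into the end points of $Q$ that lie on edges $yz$ with $z\notin Q$. Then
$$\E[J(Q);N]\ge(1-2s)\,e^{-2sb}\,m .$$
\end{lemma}

\begin{proof}
Let $h$ be harmonic off $\partial$ with boundary values $\1_{\{y\}}$. Let $G_Q$ be the Green function of the metric graph killed on $Q\cup\partial$. For an inner vertex $v$ put $k_Q(v)=\sum_{e=yz}\beta_eG_Q(z,v)$. Write $\beta_0$ for the total weight of the edges between $y$ and $\pb$. With sums over the edges that join $\pb$ to inner vertices,
$$
m=\beta_0+\sum_{e=v\pb}\beta_e\,h(v)\quad\text{ and }\quad J(Q)\ge\Phi(Q):=\beta_0+\sum_{e=v\pb}\beta_e\,k_Q(v).
$$
The inequality holds because the part outside $Q$ of an edge $e=yz$ with $z\notin Q$ has conductance at least $\beta_e$. Note that $\Phi$ is decreasing in $Q$.

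1) \emph{Reduction to zero boundary values.} Write $sh+g$ for the mean of $\chi$, so that $g(y)=0$ and $0\le g\le b$. We indicate $g$ by an index. The law $\P_g$ is the normalisation of a measure made of Lebesgue measure at the inner vertices and, on the edges, Brownian bridge measures with heat kernel mass. The total mass of this measure is proportional to $e^{-\cE(sh+g)/2}$.

Changing the sign of $\chi$ outside $Q$ leaves $Q$ unchanged. By the reflection principle it maps the restriction of this measure to $N$ onto the corresponding measure for $-g$. Since $\cE(h,g)=-\sum_{e=yz}\beta_eg(z)\ge-b$, we get
$$\E_g[\Phi(Q);N]=e^{2s\cE(h,g)}\,\E_{-g}[\Phi(Q)]\ge e^{-2sb}\,\E_0[\Phi(Q)].$$
In the last step we also used that lowering the field shrinks $Q$.

2) \emph{Zero boundary values.} It remains to show that $\E_0[k_Q(v)]\ge(1-2s)h(v)$. Let $Y=\sum_{e=yz}\beta_e\chi_z$. Then
$$\sigma^2:=\var(Y)=\sum_{e=yz}\beta_eh(z)\le1,\quad \E_0[Y]=s\sigma^2,\quad \E_0[\chi_v]=sh(v),\quad\cov(Y,\chi_v)=h(v).$$
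Given $\cF_Q$, the field is $\chi\1_Q$ plus a centred Gaussian field with covariance $G_Q$. Hence the conditional means $\bar Y$ and $\bar\chi$ of $Y$ and $\chi_v$ are nonnegative, and the conditional covariance of $Y$ and $\chi_v$ is $k_Q(v)\ge0$. We compute a third moment by conditioning, and then by the formula for Gaussian moments:
\begin{align*}
\E_0[\bar Y^2\bar\chi]&\le\E_0\bigl[\bar Y^2\bar\chi+\var(Y|\cF_Q)\,\bar\chi+2\bar Yk_Q(v)\bigr]\\
&=\E_0[Y^2\chi_v]=sh(v)\,(3\sigma^2+s^2\sigma^4)\le4sh(v).
\end{align*}
Since $\E_0[\bar\chi]=sh(v)$, the Cauchy--Schwarz inequality gives $\E_0[\bar Y\bar\chi]\le2sh(v)$. Therefore
$$\E_0[k_Q(v)]=\E_0[Y\chi_v]-\E_0[\bar Y\bar\chi]\ge(1-2s)\,h(v).\qedhere$$
\end{proof}

We now define the exploration. Let $b=\frac1{16}$ and $a=\frac45b$. For $t\in(0,a]$, let $\chi$ be under $\P_t$ the free field on the metric graph of $\cN$ with $\chi_\pa=a$ and $\chi_\pb=t$. Starting from $\pa$, follow all edges, and stop at zeros of $\chi$, at vertices $y\in F$ with $\chi_y\le b$, and at $\pb$. Let $K$ be the compact set explored in this way, and put
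$$Z=\{y\in F\cap K:\chi_y\le b\},\qquad D=\{\pb\notin K\}.$$
The explored vertices at which the exploration does not stop are called \emph{active}.

On $D$, let $m_K$ be the measure that describes the current entering $K$ when $K$ is grounded and $\pb$ has potential one. It is carried by $Z$ and by finitely many zeros in the interior of edges. Since $\pa\in K$, we have $m_K(K)\ge\Ceff$.

\begin{lemma}\label{le:gap}
For $t\in(0,a]$ one has $\E_t[m_K(Z);D]\le\frac35\,\E_t[m_K(K);D]$.
\end{lemma}

\begin{proof}
Fix $y\in F$. Let $K^-$ be the result of the exploration when it is not allowed to enter the edges at $y$. We condition on $\cF=\cF_{K^-}$ and work on $\{\pb\notin K^-\}\supset D$. Then $\chi_y$ is Gaussian. Its mean is nonnegative, because all boundary values are, and its variance is at least $1/\alpha_y\ge1$.

Call an edge at $y$ \emph{incoming} if its other end is an active vertex of $K^-$. The vertex $y$ lies in $K$ if and only if $\chi$ has no zero on some incoming edge. Given $\chi_y=s>0$, the probability of this event is nondecreasing in $s$. Hence the conditional density $p$ of $\chi_y$ on the event $\{y\in K\}$ satisfies
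\begin{equation}\label{eq:shift}
p(s+b)\ge e^{-3b^2/2}\,p(s)\qquad\text{for }s\in(0,b].
\end{equation}

Let $\cN'$ be the closure of what remains of the metric graph after deleting $K^-$ and the incoming edges, together with $y$. Its boundary consists of $y$, $\pb$ and points at which $K^-$ was stopped. So all boundary values other than $\chi_y$ lie in $[0,b]$. Given $\cF$ and $\chi_y$, the field on $\cN'$ is a free field that is independent of the bridges on the incoming edges. Let $m$, $Q$, $N$ and $J$ be as in Lemma \ref{le:screen} for $\cN'$. The number $m$ is $\cF$-measurable.

If $y\in K$ and $\chi_y\le b$, then $K$ differs from $K^-$ only on the incoming edges. So $D$ occurs and $m_K(\{y\})=m$, which gives
$$\E_t\bigl[m_K(\{y\});\{y\in Z\}\cap D\,\big|\,\cF\bigr]=m\int_0^bp(s)\,ds.$$

If $y\in K$ and $\chi_y\in(b,2b]$, the exploration continues from $y$ into $\cN'$ and stays inside $Q$. On $N$ the event $D$ occurs. Let $J_y$ be the $m_K$-mass of the zeros that the exploration reaches from $y$ along a single edge. The end points counted in $J(Q)$ are among these zeros, and grounding a smaller set raises the potential. Thus $J_y\ge J(Q)$ on $N$. By Lemma \ref{le:screen} and \eqref{eq:shift},
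$$\E_t[J_y;D\,|\,\cF]\ge(1-4b)\,e^{-4b^2-3b^2/2}\,m\int_0^bp(s)\,ds\ge\tfrac23\,m\int_0^bp(s)\,ds .$$
Almost surely each zero is counted in $J_y$ for at most one $y$, so that $\sum_yJ_y\le m_K(K)-m_K(Z)$. Summing over $y\in F$ gives $\frac23\E_t[m_K(Z);D]\le\E_t[m_K(K)-m_K(Z);D]$. This is the claim, since $m_K(Z)\le\#F$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gff}]
We differentiate $\P_t(D)$ in $t$. For small $\varepsilon>0$ let $D_\varepsilon$ be the event that $K$ has distance larger than $\varepsilon$ from $\pb$. Let $S$ be $\varepsilon^{-1}$ times the sum of $\chi$ over the points at distance $\varepsilon$ from $\pb$. Outside the $\varepsilon$-neighbourhood of $\pb$, the law of $\chi$ depends on $t$ through a density proportional to $e^{tS}$. Hence $\frac{d}{dt}\P_t(D_\varepsilon)=\E_t[S-\E_tS;D_\varepsilon]$.

Let $d$ be the number of edges at $\pb$. On $D_\varepsilon$, the number $td/\varepsilon-\E_t[S|\cF_K]$ is the current out of $\pb$ for the harmonic extension of the boundary values. It equals $\int(t-\chi)\,dm_K$. Likewise, $td/\varepsilon-\E_tS=(t-a)\Ceff$. So
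$$\tfrac{d}{dt}\P_t(D_\varepsilon)=\E_t[M;D_\varepsilon],\quad\text{ where }M=\int(\chi-t)\,dm_K-(a-t)\Ceff.$$
We have $M\le b\,m_K(Z)-t\,m_K(K)-(a-t)\Ceff$, and in particular $M$ is bounded from above. Integrating in $t$ and letting $\varepsilon\downarrow0$ shows that $\P_t(D)$ is absolutely continuous with derivative $\E_t[M;D]$. For $t\in[\frac35b,a]$, Lemma \ref{le:gap} and $m_K(K)\ge\Ceff$ give
$$\E_t[M;D]\le-\bigl(t-\tfrac35b\bigr)\E_t[m_K(K);D]-(a-t)\Ceff\,\P_t(D)\le-\tfrac b5\,\Ceff\,\P_t(D).$$
This interval has length $\frac b5=\frac1{80}$, so $\P_a(D)\le e^{-\Ceff/6400}$. Under $\P_a$ the field $\chi-a$ has the law of $\varphi$. On $D^c$ there is a path from $\pa$ to $\pb$ with $\chi_y>b=a+\frac1{80}$ at all its vertices $y\in F$.
\end{proof}

\section{Markov process estimates}\label{sec:markov}

Let $G$ be finite and let $A$ be a nonempty set of elements. We define a graph $G_A$ with a distinguished vertex $\pa$. In the site model we identify the vertices of $A$ to $\pa$. In the bond model we add a vertex $\pa$ and replace each edge $e=xy$ of $A$ by two edges $x\pa$ and $y\pa$ of weight $\beta_e$. In both cases the walk on $G$ before time $T_A$ is the walk on $G_A$ before it hits $\pa$.

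For disjoint $A$ and $B$ we define $G_{A,B}$, with vertices $\pa$ and $\pb$, in the same way. Functions on these graphs induce functions on $V$. Comparing edge by edge, the Dirichlet forms satisfy
\begin{equation}\label{eq:forms}
\cE\le2\cE_A\quad\text{ and }\quad\max(\cE,\cE_A,\cE_B)\le2\cE_{A,B}.
\end{equation}
We let $\Capa(A)\in(0,\infty]$ be the largest constant such that, for all $f$,
\begin{equation}\label{eq:Cap}
\Capa(A)\,(f(\pa)-\pi(f))^2\le\cE_A(f).
\end{equation}
The following lemma is a version of the exponential approximation of Aldous and Brown \cite{AB92}.

\begin{lemma}\label{le:laplace}
For $\kappa>0$,
$$\frac{\Capa(A)}{\Capa(A)+\kappa\alpha(V)}\le E^\pi[e^{-\kappa T_A}]\le(1+2\kappa\trel)\,\frac{\Capa(A)}{\Capa(A)+\kappa\alpha(V)}.$$
\end{lemma}

\begin{proof}
The function $h(x)=E^x[e^{-\kappa T_A}]$ minimises $\cE_A(f)+\kappa\alpha(V)\pi(f^2)$ subject to $f(\pa)=1$. Testing the Euler equation with $1-h$ shows that the minimum is $\kappa\alpha(V)\pi(h)$. Write $\pi(f^2)=\pi(f)^2+\var_\pi(f)$. By \eqref{eq:forms} the variance contributes between $0$ and $2\kappa\trel\,\cE_A(f)$. Without it, the minimum equals the minimum over $m$ of $(1-m)^2\Capa(A)+\kappa\alpha(V)m^2$. This gives both bounds.
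\end{proof}

Next we transfer Proposition \ref{prop:exc} to the stationary walk.

\begin{proposition}\label{prop:sep}
Let $A,B$ be sets of elements with $\Capa(A),\Capa(B)\ge s\ge64/\gamma$. Let $S$ be the event that $A\cup B\subset G(t)$ and that no path in $G(t)$ joins $A$ to $B$. Then
$$P^\pi(S)\le\frac{64\,(t+\trel)}{\gamma\,\alpha(V)}\,e^{-\gamma s/8}.$$
\end{proposition}

\begin{proof}
We may assume that $p=P^\pi(S)>0$, so that $A$ and $B$ are disjoint. Take $\cN=G_{A,B}$. Apply \eqref{eq:forms} and \eqref{eq:Cap} to the potential that equals $1$ at $\pa$ and $0$ at $\pb$, and denote its mean by $m$. This gives $s\max(m,1-m)^2\le2\Ceff$, and so $\Ceff\ge s/8$.

For an excursion, let $Y$ be the Lebesgue measure of the set of $r\ge0$ such that the excursion is alive at time $r+t$ and its piece between $r$ and $r+t$ lies in $S$. If $Y>0$, then the excursion separates. The occupation measure of $\mu$ is $\alpha$, so the Markov property gives $\mu(Y)=\alpha(V)p$.

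Let $f(x)=P^x(S)$ and let $(P_r)$ be the semigroup killed at $T_{A\cup B}$. The event $S$ is invariant under time reversal. Distinguishing overlapping and disjoint pairs of pieces, we get
$$\mu(Y^2)\le2\alpha(V)\,(pt+I),\qquad I=\int_0^\infty\pi(fP_rf)\,dr=\sup_g\frac{\alpha(V)\,\pi(fg)^2}{\cE_{A,B}(g)},$$
where the supremum is over $g\neq0$ vanishing at $\pa$ and $\pb$. Since $\pi(f^2)\le\pi(f)=p$,
$$\pi(fg)^2\le2p\var_\pi(g)+2p^2\pi(g)^2\le\Bigl(\frac{4p\,\trel}{\alpha(V)}+\frac{4p^2}{s}\Bigr)\cE_{A,B}(g).$$
Proposition \ref{prop:exc} and the Cauchy--Schwarz inequality now yield
$$\frac\gamma4\,e^{\gamma s/8}\le\frac1{\mu(Y>0)}\le\frac{\mu(Y^2)}{\mu(Y)^2}\le\frac{8(t+\trel)}{\alpha(V)\,p}+\frac8s .$$
As $8/s\le\gamma/8$, the claim follows.
\end{proof}

By a \emph{connected set at $x$} we mean the set of elements of a connected subgraph that contains $x$.

\begin{proof}[Proof of Theorem \ref{thm:cut}]
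Put $\tau=t+\trel$, $s=64/\gamma$ and $\delta=s\tau/\alpha(V)$. We may assume that $\delta\le\frac19$. The number $q(A)=E^\pi[e^{-T_A/\tau}]$ is the probability that $A$ is used before an independent exponential time with mean $\tau$. It is monotone and subadditive in $A$. Since $\tau\ge\frac12$, a single element has $q\le3\Lambda\tau/\alpha(V)\le\delta$, and the set of all elements has $q\ge\frac13$.

Adding one element at a time, we find connected sets $A$ at $x$ and $B$ at $y$ with $q(A),q(B)\in[3\delta,4\delta]$. Lemma \ref{le:laplace} with $\kappa=1/\tau$ gives $\Capa(A),\Capa(B)\ge s$. If $x$ and $y$ are not connected in $G(t)$, then $T_A\le t$, or $T_B\le t$, or $S$ occurs. The probability of this is at most $e\,q(A)+e\,q(B)+P^\pi(S)\le(8e+1)\delta$.
\end{proof}

We close the section with the local limit of the vacant graph. By a diagonal argument we may use a single coupling in (A1) for all $R$.

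\begin{lemma}\label{le:local}
Assume (A1)--(A3) and fix $R$ and $0<u<v$.
\begin{itemize}
\item[(a)] For sets $A,A'$ of elements in the $R$-balls around the two roots, $\Capa_{G_n}(A\cup A')-\capa(A)-\capa(A')\to0$, in probability.
\item[(b)] The coupling can be extended so that, with high probability, $(\cV_n^u,\cV_n^v)$ agrees in these balls with $(\cV^u,\cV^v)$ for independent interlacements on the two copies of $G^o$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $U=A\cup A'$. Choose $\kappa_n$ with $\kappa_n\trel\to0$ in probability and $\kappa_n\tau_n\to\infty$. By (A1), $\alpha_n(V_n)/\#V_n$ is bounded away from zero in probability, so $\kappa_n\alpha_n(V_n)\to\infty$. Summing the equation for $h(y)=E^y[e^{-\kappa_nT_U}]$ over the vertices gives
$$\kappa_n\alpha_n(V_n)\,\pi(h)=\sum_{e=\pa y}\beta_e\,(1-h(y))+o(1),$$
where the error is $\kappa_n\alpha_n(U)$ in the site model and zero in the bond model. In the limit graph, decomposing trajectories at their last use of $A$ gives $\capa(A)=\sum_{e=\pa y}\beta_eP^y(T_A=\infty)$. By Lemma \ref{le:laplace} and the symmetry between the roots, it therefore suffices to show that $h(y)-P_G^y(T_A<\infty)\to0$ for $y\in B(o_n,R+1)$.

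For every set $W\subset V_n$ and every $M$, the fraction of vertices within distance $r$ of $W$ is at most $M\#W/\#V_n$ plus the fraction of vertices $x$ with $\#B(x,2r)>M$. So by (A1), a set of small density is unlikely to meet a ball of fixed radius around an independent root. We use this twice. First, the range of the walk from $y$ up to time $\tau_n$ has density $o(1)$, so with high probability $T_{A'}>\tau_n$. Second, (A3) extends from $o_n$ to all $y\in B(o_n,R+1)$.

After using $A$, the walk visits $y$ within one unit of time with a positive probability that depends only on the ball. Hence it is unlikely to use $A$ during $[R',\tau_n-1]$ when $R'$ is large. Up to time $R'$ the walks on $G_n$ and $G$ can be coupled. Times after $\tau_n-1$ contribute $o(1)$ to $h(y)$. This proves (a).

(b) Apply Lemma \ref{le:laplace} with $\kappa=\lambda/\alpha_n(V_n)$ for fixed $\lambda>0$. It shows that, given the rooted graph, $T_U/\alpha_n(V_n)$ is asymptotically exponential with rate $c(U)=\capa(A)+\capa(A')$. In particular, $U$ is unlikely to be used in a given time interval of length $\tau_n$. Events before and after such an interval have covariance at most $e^{-\tau_n/\trel}$. Hence, for $U_1\subset U$, the conditional probability of $\{U\subset\cV_n^u,\ U_1\subset\cV_n^v\}$ is $e^{-u\,c(U)-(v-u)\,c(U_1)}+o(1)$. By inclusion--exclusion these probabilities determine the joint law in the two balls.
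\end{proof}

\section{Interlacements on the limit graph}\label{sec:int}

As a local limit, $G^o$ is unimodular \cite{AL07}. This means that it satisfies the mass transport principle $\E\sum_x\psi(G,o,x)=\E\sum_x\psi(G,x,o)$ for nonnegative $\psi$ invariant under isomorphisms. The principle remains valid when $\psi$ also depends on the interlacement. It implies that a property that holds almost surely at the root holds almost surely at all vertices.

We fix $v>0$ and let $\omega$ be the process of trajectories with label at most $v$, with the labels forgotten. Given $\omega$, the labels are independent and uniform on $[0,v]$. Our aim is to show that invariant properties of the infinite components of $\cV^v$ do not depend on the labels. The obstacle is that a component might run along finitely many trajectories. The next lemma rules this out.

\begin{lemma}\label{le:tail}
For almost every $G$ the following holds. Let $F(\cV,w)\ge0$ be a measurable function of a subgraph and a trajectory. Suppose that it takes the same value on trajectories that agree from some point onwards. If $\sum_{w\in\omega}F(\cV^v,w)$ is almost surely finite, then it is almost surely zero.
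\end{lemma}

\begin{proof}
Under the law biased by $\alpha_o$, the graph seen from the jump chain is stationary. By Poincar\'e recurrence, for almost every $G$ and every $x$, the walk from $x$ visits the set $L_x=\{z:\capa(\{z\})\ge\frac12\capa(\{x\})\}$ infinitely often. Fix such a $G$ and suppose that the claim fails.

Call a trajectory of a configuration \emph{special} if $F>\varepsilon$, where $F$ is evaluated at the vacant graph of that configuration. We can choose $\varepsilon>0$, $m\ge1$ and a vertex $x$ such that, with positive probability, $\omega$ has exactly $m$ special trajectories and one of them visits $x$. Let $\nu_z$ be the normalised restriction of $\nu$ to the trajectories that visit $z$, parametrised so that the first visit is at time $0$. Let $w$ have law $\nu_x$ and be independent of $\omega$. By the Mecke formula, the event
$$E=\{(w,\omega):\ \omega+\delta_w\text{ has exactly $m$ special trajectories, and $w$ is one of them}\}$$
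has positive probability. Given $\delta>0$, choose an event $E'$ with $\P(E\triangle E')\le\delta$ that depends only on $(w(i))_{i\le j_0}$ and on the trajectories of $\omega$ that visit a finite set $K$.

Let $\sigma_j$ be the time of the $j$th visit of $w$ to $L_x$ after time $0$, and let $z=w(\sigma_j)$. Take conditionally independent trajectories $w^1,\dots,w^m$ with law $\nu_z$, and put $\omega_j=\omega+\sum_i\delta_{w^i}$. The law of $(w,\omega_j)$ has density
$$N(N-1)\cdots(N-m+1)\,\big/\,(v\capa(\{z\}))^m$$
with respect to that of $(w,\omega)$, where $N$ counts the trajectories of $\omega$ that visit $z$. Since $z\in L_x$, the $L^2$-norm of this density is at most a constant $C$ that depends neither on $j$ nor on $\delta$. So $\P((w,\omega_j)\in E\triangle E')\le C\sqrt\delta$.

By time reversal, each $w^i$ visits $K$ with conditional probability at most $2P^z(X\text{ visits }K)$. By transience this tends to zero in mean as $j\to\infty$. Hence
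\begin{equation}\label{eq:approx}
\P\bigl((w,\omega)\in E',\ (w,\omega_j)\notin E\bigr)\le C\sqrt\delta+o(1).
\end{equation}

Now let $j\ge j_0$, and exchange the part of $w$ after time $\sigma_j$ with the part of $w^i$ after time $0$. Given everything else, these parts are independent walks from $z$, so the exchange preserves the joint law. It changes neither the event $\{(w,\omega)\in E'\}$ nor the vacant graph of $\omega_j+\delta_w$, and it swaps the values of $F$ at $w$ and $w^i$. Therefore the bound \eqref{eq:approx} also holds for the probability that $(w,\omega)\in E'$ and $w^i$ is not special in $\omega_j+\delta_w$.

It follows that, with probability at least $\P(E)-\delta-(m+1)C\sqrt\delta-o(1)$, the configuration $\omega_j+\delta_w$ has exactly $m$ special trajectories while $w,w^1,\dots,w^m$ are all special. For small $\delta$ this is a contradiction.
\end{proof}

Let $\cH$ be either $G$ or $\cV^v$, and let $I$ be the event that $o$ lies in an infinite component of $\cH$. Let $(Y_k)$ be the chain started in $o$ that moves along an edge $e=xy$ of $\cH$ with probability $\beta_e/(2\max(\alpha_x,\alpha_y))$ and otherwise stays put. Its transition matrix is symmetric. By mass transport, the graph and the interlacement seen from $Y_k$ have the same law as seen from $o$. Let $O_r(k)$ be the event that some trajectory of $\omega$ visits both $B(o,r)$ and $B(Y_k,r)$.

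\begin{lemma}\label{le:spread}
For every $r$ one has $\liminf_{k\to\infty}\P(I\cap O_r(k))=0$.
\end{lemma}

\begin{proof}
Fix $M$ and call a vertex $y$ \emph{light} if $\capa(B(y,r))\le M$. For a one-sided path $\eta$ put
$$q_k(G^o,\cH,\eta)=\1_I\,\P\bigl(Y_k\text{ is light and $\eta$ visits }B(Y_k,r)\,\big|\,G^o,\cH\bigr).$$
For a trajectory $w$ that visits $B(o,r)$, let $w^+$ be its part from the first entrance onwards. The measure
$$\mathsf m=\E\Bigl[\1_{\{o\text{ is light}\}}\sum_{w\in\omega:\ w\text{ visits }B(o,r)}\delta_{(G^o,\cH,w^+)}\Bigr]$$
is finite. By weak compactness in $L^2(\mathsf m)$ and Mazur's lemma, there are convex combinations $\bar q_\ell$ of $(q_k)_{k\ge\ell}$ that converge $\mathsf m$-almost everywhere. Define $F=\liminf_\ell\bar q_\ell$ everywhere.

On $I$ the probability that $Y_k$ lies in a given finite set tends to zero. So $F$ does not change when an initial piece of $\eta$ is removed, and it defines a function of trajectories as in Lemma \ref{le:tail}. By Fatou's lemma and the stationarity of $(Y_k)$, the sum of $F$ over $\omega$ has expectation at most $vM$. Lemma \ref{le:tail} gives $F=0$ $\mathsf m$-almost everywhere. Hence $\int\bar q_\ell\,d\mathsf m\to0$, and so $\liminf_k\int q_k\,d\mathsf m=0$.

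A trajectory that visits $B(o,r)$ is covered by $w^+$ and the corresponding part of its time reversal. Thus $\P(I\cap O_r(k))\le2\int q_k\,d\mathsf m+2\P(o\text{ is not light})$. Now let $M\to\infty$.
\end{proof}

The final step is the argument used for random sceneries by Lyons and Schramm \cite{LS99}.

\begin{proposition}\label{prop:erg}
Let $f(x)\in[0,1]$ be a function of $G$, a vertex $x$, the process $\omega$ and its labels that is invariant under isomorphisms. Suppose that $f$ is constant on each component of $\cH$ and vanishes outside the infinite components. If $\cH=G$, then $f(o)$ is almost surely a function of $G^o$. If $\cH=\cV^v$, then $f(o)$ is almost surely a function of $(G^o,\omega)$.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be generated by $G^o$ in the first case and by $(G^o,\omega)$ in the second. Put $g(x)=f(x)-\E[f(x)|\mathcal B]$. This function is again constant on components. Let $g_r(x)$ be the conditional expectation of $g(x)$ given $\mathcal B$ and the labelled trajectories of $\omega$ that visit $B(x,r)$.

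Condition on $\mathcal B$ and $Y_k$. Then $g_r(o)$ and $g_r(Y_k)$ are centred and bounded by one. Outside $O_r(k)$ they agree with functions of disjoint sets of trajectories, respectively labels, and these are independent. Hence, with an absolute constant $C$,
$$\E[g(o)^2]=\E[g(o)g(Y_k)]\le2\,\E|g(o)-g_r(o)|+C\,\P(I\cap O_r(k)).$$
Take the lower limit in $k$ and then let $r\to\infty$. By Lemma \ref{le:spread} and martingale convergence, $g(o)=0$ almost surely.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We mark a single component at a slightly later time and pass to the limit. We then show that almost every infinite cluster joins the marked set when the time is lowered. This last step follows the pattern of H\"aggstr\"om and Peres \cite{HP99}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Note that $u<\gamma/16$. Fix $v\in(u,\gamma/16)$ and $\eta\in(0,1)$. The main task is to show that
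\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\E\Bigl[\frac{\#\cC_n^{\max}(u)}{\#V_n}\Bigr]\ge(1-\eta)\,(\theta(v)-\eta).
\end{equation}
We pass to a subsequence along which the lower limit is attained.

1) \emph{Test sets.} Enumerate the elements of a graph by increasing distance from a vertex $x$, breaking ties uniformly at random. Every initial segment is a connected set at $x$. In $G$, each step raises the capacity by at most $2\Lambda$. The capacities tend to infinity: otherwise the equilibrium potentials of balls would converge pointwise to $1$ with bounded energy, which contradicts transience.

Choose $s\ge64/\gamma$ so large that
\begin{equation}\label{eq:s}
64\,e^{2v(s+2\Lambda)-\gamma s/8}\le\eta^2 .
\end{equation}
By avoiding a countable set of values, we can also arrange that almost surely no initial segment at $o$ has capacity exactly $s$. Let $A$ be the shortest initial segment at $o$ with $\capa(A)\ge s$. Let $\rho$ be the probability, over the enumeration, that $A\subset\cV^v$. Then $\rho$ is a function of $(G^o,\cV^v)$ and
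\begin{equation}\label{eq:rho}
\E[\rho\,|\,G^o]\ge e^{-v(s+2\Lambda)}.
\end{equation}
Define $A_n(x)$ and $\rho_n(x)$ in $G_n$ in the same way, using $\Capa_{G_n}$ and $\cV_n^v$. Set $\rho_n(x)=0$ if there is no such segment. Under the coupling of Lemma \ref{le:local} we have $\rho_n(o_n)-\rho\to0$ in probability, and the same holds at the second root with an independent copy of $\rho$. Hence the average of $\rho_n$ over $V_n$ converges in probability to $\E[\rho]$.

2) \emph{The marked component.} With high probability, $v\alpha_n(V_n)+\trel\le\gamma\alpha_n(V_n)$. Proposition \ref{prop:sep}, applied to $A_n(o_n)$ and $A_n(o_n')$, then gives
$$\limsup_{n\to\infty}\E\bigl[\rho_n(o_n)\rho_n(o_n');\ o_n,o_n'\text{ are not connected in }\cV_n^v\bigr]\le64\,e^{-\gamma s/8}.$$
Pick a vertex with probability proportional to $\rho_n$ and let $\cG_n$ be its component in $\cV_n^v$. If $\rho_n$ vanishes identically, let $\cG_n$ be empty. Then
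$$\limsup_{n\to\infty}\E[\rho_n(o_n);\,o_n\notin\cG_n]\le64\,e^{-\gamma s/8}/\E[\rho].$$

Along a further subsequence, $(G_n^{o_n},\cV_n^u,\cV_n^v,\cG_n)$ converges in the local weak sense to a unimodular marked graph $(G^o,\cV^u,\cV^v,\cG)$. By Lemma \ref{le:local}, $\cV^u$ and $\cV^v$ are distributed as the vacant graphs of the interlacement. The set $\cG$ is a union of components of $\cV^v$. They are all infinite, because $\P(o_n\in\cG_n,\ \#\cG_n\le k)\to0$ for every $k$. Approximating $\rho$ in $L^1$ by bounded continuous functions of $(G^o,\cV^v)$, we obtain
\begin{equation}\label{eq:mark}
\E[\rho;\,o\notin\cG]\le64\,e^{v(s+2\Lambda)-\gamma s/8}.
\end{equation}

3) \emph{Components that are probably marked.} Write $\P(o\in\cG\,|\,G^o,\cV^u,\cV^v)=p(o)$, where $p(x)=p(G,x,\cV^u,\cV^v)$ is invariant under isomorphisms. Let $\psi(x,y)\ge0$ be any invariant function of $(G,x,y,\cV^u,\cV^v)$. Applying the mass transport principle twice,
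\begin{equation}\label{eq:mtp}
\E\sum_y\psi(o,y)\1_\cG(y)=\E\Bigl[\1_\cG(o)\sum_y\psi(y,o)\Bigr]=\E\Bigl[p(o)\sum_y\psi(y,o)\Bigr]=\E\sum_y\psi(o,y)\,p(y).
\end{equation}
Take $\psi(x,y)=(p(y)-p(x))^+/\deg(x)$ for neighbours $x,y$ in $\cV^v$, and $\psi=0$ otherwise. Such neighbours carry the same mark, so the left-hand side of \eqref{eq:mtp} also equals $\E\sum_y\psi(o,y)p(o)$. Hence $\psi$ vanishes, that is, $p$ is constant on the components of $\cV^v$. Moreover, $p$ vanishes outside the infinite components.

We now regard $p$ as a function of the labelled interlacement and set
$$H=\{x:p(x)>1-\eta\}.$$
By Proposition \ref{prop:erg} with $\cH=G$, the event $\{H=\emptyset\}$ is determined by $G^o$. Hence \eqref{eq:rho} gives
$$\eta\,e^{-v(s+2\Lambda)}\,\P(H=\emptyset)\le\E[\rho\,(1-p(o))]=\E[\rho;\,o\notin\cG].$$
With \eqref{eq:mark} and \eqref{eq:s} we get $\P(H=\emptyset)\le\eta$. In particular, $\cV^v$ has infinite components with positive probability, and so $\theta(u)\ge\theta(v)>0$.

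4) \emph{Lowering the time.} By Proposition \ref{prop:erg} with $\cH=\cV^v$, the set $H$ is determined by $(G,\omega)$. Let $f(x)$ be the indicator of the event that $x$ lies in an infinite component of $\cV^v$ and is connected to $H$ in $\cV^u$. The same proposition shows that $f(o)$ is determined by $(G^o,\omega)$.

Suppose that the component of $o$ in $\cV^v$ is infinite and that $H\ne\emptyset$, and fix a path in $G$ from $o$ to $H$. Only finitely many trajectories of $\omega$ meet this path. With positive conditional probability all their labels exceed $u$, and then $f(o)=1$. As $f(o)$ does not depend on the labels, $f(o)=1$ almost surely in this situation. Consequently,
$$\P(o\text{ is connected to $H$ in }\cV^u)\ge\theta(v)-\eta.$$
Let $\psi(x,\cdot)$ be the uniform distribution on the vertices of $H$ that are closest to $x$ within its component of $\cV^u$, and let $\psi(x,\cdot)=0$ if that component misses $H$. Then \eqref{eq:mtp} yields
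$$\P(o\text{ is connected to $\cG$ in }\cV^u)\ge\E\sum_y\psi(o,y)\,p(y)\ge(1-\eta)\,(\theta(v)-\eta).$$
This event is witnessed by a finite path. So the lower limit of the probability that $o_n$ is connected to $\cG_n$ in $\cV_n^u$ satisfies the same bound. All vertices that are connected to $\cG_n$ lie in one component of $\cV_n^u$, which proves \eqref{eq:lower}.

5) \emph{Conclusion.} Let $\eta\downarrow0$ and $v\downarrow u$ in \eqref{eq:lower}. By continuity of $\theta$ at $u$, the lower limit in \eqref{eq:lower} is at least $\theta(u)$.

For the converse bound we argue as in \cite{Hof21,Der24}. Let $N_n^{(k)}$ be the fraction of vertices whose component in $\cV_n^u$ has at least $k$ vertices. By Lemma \ref{le:local}(b), its first two moments converge to $\theta_k$ and $\theta_k^2$, where $\theta_k\downarrow\theta(u)$ as $k\to\infty$. Moreover,
$$\frac{\#\cC_n^{\max}(u)+\#\cC_n^{\mathrm{sec}}(u)}{\#V_n}\le N_n^{(k)}+\frac{2k}{\#V_n}.$$
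So the left-hand side is at most $\theta(u)+o_P(1)$. Together with the lower bound for the expectation of $\#\cC_n^{\max}(u)/\#V_n$, this gives both limits.
\end{proof}

\appendix
\section{Failure of locality at later times}

We show that the range of times in Theorem \ref{thm:main} is optimal up to a constant, in both models. Below, $c$ and $C$ depend only on the spectral gap of the expanders used.

Fix $\lambda\ge1$ and an integer $k\ge\lambda$, and put $R=\lfloor k/\lambda\rfloor$. Take two copies of a $3$-regular expander on $n$ vertices with unit weights and girth tending to infinity. Take a third $3$-regular expander $M$ with edge-weights $\lambda$, whose size tends to infinity and is $o(n)$. Join each copy to $M$ by $k$ disjoint edges of weight one, so that the two sets of end points in $M$ have distance larger than $R$. We can take $\Lambda=3\lambda+1$, and the local limit is the $3$-regular tree.

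By the Poincar\'e inequalities of the three expanders, the averages of a function $f$ over the three parts differ by at most $C(\cE(f)/k)^{1/2}$. This gives $\trel=O(n/k)$. Together with the Poincar\'e inequality of $M$, it also gives $\Capa(A)\ge c\lambda R$ for every self-avoiding path $A$ of length $R$ in $M$.

A vacant connection between the two copies contains such a path, starting from one of $k$ vertices. By Lemma \ref{le:laplace}, the upper limit as $n\to\infty$ of the probability of a connection in $\cV_n^u$ is at most $3k\,2^Re^{-cu\lambda R}$. For $u=1/(c\lambda)$ this tends to zero as $k\to\infty$.

Now let $k=k_n$ tend to infinity sufficiently slowly. Then (A1) holds, and (A2) holds with $\tau_n=n/\sqrt{k_n}$. All but three eigenvalues of the generator are bounded away from zero. So $\E[P^{o_n}(X_t=o_n)]\le3/\#V_n+e^{-ct}$, and (A3) holds as well.

With high probability, the two copies are not connected at any $u\ge1/(c\lambda)$. Step 5 of the proof above, applied to each copy, shows that the largest component then has relative size at most $\theta(u)/2+o_P(1)$. The function $\theta$ belongs to the tree and does not depend on $\lambda$, and it is positive near zero. So for large $\lambda$ the conclusion of Theorem \ref{thm:main} fails on a nontrivial interval that begins at $C/\Lambda$.

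\end{document}
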